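# The sharp order of the effective compactness bound for Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai proved that if a Coxeter group of rank $k$ has no small special splitting, then each of its discrete faithful actions on $\mathbb H^n$ has displacement $O(k^4)$, with a constant involving the reciprocal of the Margulis constant of $\mathbb H^n$. We show that the optimal bound has order exactly $k\log n$, for all $k\ge5$ and $n\ge3$. For actions by reflections it has order exactly $k$, in every dimension $n\ge 3$. All constants are explicit.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of rank $k=|S|$. Its *diagram* has vertex set $S$, with an edge between distinct $s,t$ when $m(s,t)<\infty$. A subset $J\subset S$ is *small* if $W_J=\langle J\rangle$ is virtually solvable.

Call $(W,S)$ *unsplit* if deleting a small subset, possibly empty, never leaves a disconnected diagram. Equivalently, $W$ has no nontrivial small special splitting in the sense of [L]. The *displacement* of an isometric action $\rho$ on a space $X$ is
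$$B_\rho=\inf_{o\in X}\ \max_{s\in S}\ d(o,\rho(s)o).$$
Let $B(k,n)$ be the supremum of $B_\rho$ over all unsplit systems of rank $k$ and all their discrete faithful actions on $\mathbb H^n$.

### Previous results

The compactness theorem of Thurston, Morgan–Shalen, Morgan, Rips and Bestvina–Feighn bounds the displacement of a finitely presented group with no small splitting, but gives no explicit constant. Kapovich asked for one [K, Theorem 11.19 and Problem 11.23].

Lai [L] answered this for Coxeter groups. Her bound is stated as $O(k^4)$ for fixed $n$. It contains a term of order at least $k^2/\mu_n$, where $\mu_n$ is the Margulis constant. The general explicit estimate for $\mu_n$ recorded in [B, §5] gives only $1/\mu_n\le e^{O(n^2)}$. I know of no later improvement of Lai's bound, and no earlier result showing that it must depend on $n$.

### New results

Logarithms are natural. Put
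$$k'=\max\{k-4,0\},\qquad \Lambda_n=\min\{2\log n+7,\ \log n+32\}.$$

**Theorem 1.** *Let $(W,S)$ be unsplit of rank $k$.*

(a) *Every discrete faithful action on $\mathbb H^n$, $n\ge2$, satisfies $B_\rho\le k'\Lambda_n+4$.*

(b) *If moreover the fixed set of each generator has codimension at most $j$, then $B_\rho\le k'\Lambda_{10j}+4$. In particular, $B_\rho\le12k'+4$ for actions by reflections.*

(c) *Every proper isometric action on a proper CAT($-1$) space with critical exponent at most $\delta$, where $\delta>0$, satisfies $B_\rho\le2k'\log(1+32\delta)+4$.*

Here the critical exponent is $\limsup_{R\to\infty} R^{-1}\log\#\{w:d(o,wo)\le R\}$.

**Theorem 2.** *For each $k\ge5$ there is an unsplit Coxeter group $W_k$ of rank $k$ which has, for every $n\ge3$:*

(a) *a discrete faithful action on $\mathbb H^n$ by reflections with $B_\rho\ge\frac32(k-4)$;*

(b) *a discrete faithful action on $\mathbb H^n$ with $B_\rho\ge(k-4)(\frac14\log n-3)$.*

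Since $\max\{\frac32,\frac14\log n-3\}\ge\frac1{12}\log n$, the two theorems give the order of the optimal bound in both variables.

**Corollary.** *For all $k\ge5$ and $n\ge3$,*
$$\tfrac1{12}(k-4)\log n\ \le\ B(k,n)\ \le\ 13(k-4)\log n .$$
*As $n\to\infty$, the constants may be replaced by $\frac14-o(1)$ and $1+o(1)$, uniformly in $k$.*

In particular, a bound independent of the dimension exists exactly when $k\le4$. It fails already for the single group $W_5$. I do not determine the leading constant within $[\frac14,1]$, and I do not treat general finitely presented groups.

### Quoted results

We use basic comparison geometry [BH, Chapters II.1–II.2], faithfulness of the geometric representation [H, §5.4], and the following three results.

**(Q1)** [H, §§6.8–6.9]. Suppose $J$ is minimal among the subsets of $S$ that are not products of spherical and affine systems. Then $3\le|J|\le10$, and the geometric representation of $W_J$ is the reflection group of a finite-volume simplex in $\mathbb H^{|J|-1}$. Every non-small subset contains such a $J$.

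**(Q2)** (Terragni [T, Theorem B]). An irreducible Coxeter system that is neither spherical nor affine has exponential growth rate at least $1.138\ldots>e^{1/8}$.

**(Q3)** (Root bases [V], [Kr, §1.2]). Let $V$ be a real vector space with a symmetric bilinear form. For a unit vector $\alpha$, write $R_\alpha v=v-2\langle v,\alpha\rangle\alpha$. Let $\Pi$ be a set of unit vectors on which some linear functional is positive. Suppose the product of any two distinct members is either $-\cos(\pi/m)$ for an integer $m\ge2$, or at most $-1$.

Then the $R_\alpha$, $\alpha\in\Pi$, are Coxeter generators of the group they generate, with labels $m$ and $\infty$ respectively. Moreover, the set $P=\{v:\langle v,\alpha\rangle<0\text{ for all }\alpha\in\Pi\}$ satisfies $wP\cap P=\emptyset$ for every $w\ne1$ in this group. The case of infinite $\Pi$ follows from the finite case, since each word involves finitely many generators.

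## 2. A bound linear in the rank

Let $W$ act on a proper CAT($-1$) space $X$. The fixed set $F_s$ of $s\in S$ is closed and convex. It contains the midpoint of $[o,so]$, so
$$d(o,so)=2d(o,F_s).\tag{1}$$
If $m(s,t)<\infty$, then $F_s\cap F_t\neq\emptyset$, because finite groups have fixed points.

As in [L], we find a separating set of generators that almost fixes the middle of a long segment. We do so by projecting to one geodesic, which avoids approximating trees.

**Lemma 3.** *If $\angle_o(p,q)\ge2\phi>0$, then $\cosh d(o,[p,q])\le1/\sin\phi$.*

*Proof.* By comparison we may work in $\mathbb H^2$. The segment $[p,q]$ is at least as close to $o$ as the line joining the ideal endpoints of the rays $op$ and $oq$. Apply the angle of parallelism formula to that line. ∎

**Lemma 4.** *Let $D=\max_{s,t\in S}d(F_s,F_t)$. Then $B_\rho\le D+4$.*

*Proof.* Fix $R>D/2$. The closed $R$-neighbourhoods $N_s$ of the sets $F_s$ are convex and meet pairwise. Fix a point $o$, let $p_s$ be its projection to $N_s$, and choose $p=p_s$ farthest from $o$. By (1), it suffices to show that $d(p,N_t)\le2$ for every $t$.

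Suppose $d(p,N_t)>2$. Then $p\ne o$. Choose $q\in N_s\cap N_t$, so that $\angle_p(o,q)\ge\pi/2$. Since $d(o,p_t)\le d(o,p)$, the law of cosines in the comparison triangle gives
$$\cos\angle_p(o,p_t)\ge\tanh\bigl(d(p,p_t)/2\bigr)>\tanh1>\cos(\pi/4).$$
Hence $\angle_p(p_t,q)\ge\pi/4$. As $[p_t,q]\subset N_t$, Lemma 3 gives $\cosh d(p,N_t)\le1/\sin(\pi/8)<\cosh2$, a contradiction. ∎

**Proposition 5.** *Let $(W,S)$ be unsplit and let $h>0$. Suppose that $\max_{s\in J}d(o,F_s)\ge h$ for every non-small $J\subset S$ and every $o\in X$. Then*
$$B_\rho\le2k'\log(1+2/h)+4.$$

*Proof.* By Lemma 4 it suffices to bound $D=d(F_{s_0},F_{s_1})$, and we may assume $D>0$.

This distance is attained. Otherwise there is an unbounded minimizing sequence $(p_i,q_i)\in F_{s_0}\times F_{s_1}$. Along a subsequence, the angle between $q_1$ and $q_i$ at the midpoint of $[p_1,p_i]$ tends to $\pi$. Lemma 3 then gives $D=0$.

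Let $\gamma:[0,D]\to X$ be a shortest segment from $F_{s_0}$ to $F_{s_1}$. Let $I_s\subset[0,D]$ be the image of $F_s$ under nearest-point projection to $\gamma$. Each $I_s$ is an interval, $I_{s_0}=\{0\}$ and $I_{s_1}=\{D\}$. Adjacent generators have intersecting intervals.

For $0<u<D$ put $J_u=\{s:u\in I_s\}$. Every other interval lies entirely to the left or entirely to the right of $u$. Thus $J_u$ separates $s_0$ from $s_1$ in the diagram. It is therefore not small, and in particular $|J_u|\ge3$.

Let $u_1<\dots<u_{l-1}$ be the values of $\inf I_s$ lying in $(0,D)$, and put $u_0=0$, $u_l=D$. For $0<u<u_1$, no member of $J_u\cup\{s_0,s_1\}$ contributes such a value. Hence $l-1\le k-5$, so $l\le k'$.

Now take $u_i<u<u'<u_{i+1}$. Put $w=(u'-u)/2$ and $o=\gamma(u+w)$. Each $s\in J_{u'}$ has $\inf I_s\le u_i$, so $F_s$ contains points $p,p'$ projecting to $\gamma(u),\gamma(u')$.

If $p\ne\gamma(u)$, the angle at $\gamma(u)$ between $o$ and $p$ is at least $\pi/2$. By comparison, $\angle_o(p,\gamma(u))\le\psi$, where $\psi$ is the angle of parallelism, $\sin\psi=1/\cosh w$. The same holds for $p'$ and $\gamma(u')$. Thus $\angle_o(p,p')\ge\pi-2\psi$, and Lemma 3 gives $\cosh d(o,F_s)\le\coth w$. Equivalently,
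$$\sinh d(o,F_s)\le1/\sinh w\qquad(s\in J_{u'}).$$
The hypothesis forces $\sinh w\le1/h$, so $e^w\le1+2/h$. Therefore $u_{i+1}-u_i\le2\log(1+2/h)$. Sum over $i$. ∎

## 3. Removing the Margulis constant

Part (a) of the next proposition is the standard comparison of word growth with orbit growth. Part (b) compares two actions of one group through Kesten's spectral radius.

**Proposition 6.** *Let $J$ be non-small, let $o\in X$, and put $h=\max_{s\in J}d(o,F_s)$.*

(a) *If $W_J$ acts properly with critical exponent at most $\delta$, then $h\ge1/(16\delta)$.*

(b) *If $W_J$ acts discretely and faithfully on $X=\mathbb H^n$, then $h\ge1/(3\cdot10^6\sqrt n)$.*

*Proof.* We may assume that $J$ is as in (Q1).

(a) Properness gives $h>0$. Words of length $l$ move $o$ by at most $2hl$, so (Q2) gives $2h\delta\ge1/8$. Recall that discrete groups of isometries of $\mathbb H^n$ have critical exponent at most $n-1$, by volume growth.

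(b) *Step 1: the simplex.* Let $\Delta\subset\mathbb H^d\subset\mathbb R^{d,1}$, $2\le d\le9$, be the simplex in (Q1). Let $y$ be its incentre and $r$ its inradius.

Part (a), applied to this reflection action, gives $r\ge1/128$. The plane through $y$ and an edge of $\Delta$ meets $\Delta$ in a triangle containing a disc of radius $r$. Comparing areas gives $2\pi(\cosh r-1)\le\pi$, so $r<1$.

The outward unit normals of $\Delta$ are $\alpha_s=(\sinh r)y+(\cosh r)v_s$, where the $v_s$ are unit tangent vectors at $y$. Using $\langle\alpha_s,\alpha_t\rangle\ge-1$, we get
$$sy=(\cosh2r)y+(\sinh2r)v_s,\qquad |v_s-v_t|\le2/\cosh r.$$
There is a probability vector $(p_s)_{s\in J}$ with $\sum p_sv_s=0$. Otherwise an open cone of rays from $y$ would stay in $\Delta$, which has finite volume.

For a unit tangent vector $\zeta$ at $y$, put $u_s=v_s\cdot\zeta$. Let $u_+$ and $u_-$ be the largest and smallest of these numbers. Expanding $\sum p_s(u_+-u_s)(u_s-u_-)\ge0$ gives
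$$\sum p_su_s^2\le-u_+u_-\le\tfrac14(u_+-u_-)^2\le1-\tanh^2r.\tag{2}$$

*Step 2: a spectral gap.* Fix a future-pointing null vector $\xi$, and put $\beta(w)=\log(-\langle wy,\xi\rangle)$ for $w\in W_J$. Write $w^{-1}\xi=e^{\beta(w)}(y-\zeta)$. Then
$$\beta(ws)-\beta(w)=b(u_s)\in[-2r,2r],\qquad\text{where } b(u)=\log(\cosh2r+u\sinh2r).$$
We have $b(\pm1)=\pm2r$, and $b''\le-\frac14(1-e^{-4r})^2$ on $[-1,1]$. Hence
$$b(u)\ge2ru+\tfrac18(1-e^{-4r})^2(1-u^2).$$
By (2), $\sum p_sb(u_s)\ge\nu:=\frac18(1-e^{-4r})^2\tanh^2r$.

Hoeffding's lemma states that $\mathbb E e^{-tY}\le e^{-t\mathbb EY+t^2a^2/2}$ when $|Y|\le a$. Taking $t=\nu/(4r^2)$ and $\eta=\nu/(2r)$, we obtain
$$\sum_s p_se^{-t\beta(ws)}\le e^{-\eta^2/2}e^{-t\beta(w)}\qquad(w\in W_J).$$
By the Schur test, the self-adjoint operator $\sum p_ss$ has norm at most $e^{-\eta^2/2}$ in the regular representation. Since $1/128\le r<1$,
$$\eta=\frac1{16}(1-e^{-4r})^2\cdot\tanh r\cdot\frac{\tanh r}{r}\ge\frac1{16}\cdot\frac1{33^2}\cdot\frac1{129}\cdot\frac34>\frac1{3\cdot10^6}.$$

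*Step 3: the given action.* The action on $\mathbb H^n$ is free almost everywhere and has a measurable fundamental domain. So $L^2(\mathbb H^n)$ is a multiple of the regular representation of $W_J$. It contains the function $\psi(q)=(\cosh d(o,q))^{-n/2}$.

Let $o_s$ be the midpoint of $[o,so]$. In the hyperboloid model, $o+so=2\cosh(d(o,F_s))\,o_s$. The arithmetic–geometric mean inequality gives
$$\cosh d(o,q)\,\cosh d(so,q)\le\cosh^2h\,\cosh^2d(o_s,q).$$
Raising to the power $-n/2$ and integrating over $q$, we get
$$\langle s\psi,\psi\rangle\ge(\cosh h)^{-n}\|\psi\|^2\ge e^{-nh^2/2}\|\psi\|^2 .$$
Average with weights $p_s$ and compare with Step 2. This gives $nh^2\ge\eta^2$. ∎

**Proof of Theorem 1.** Propositions 5 and 6(a) give (c). For (a), apply Proposition 5 with each of the two bounds in Proposition 6, and note that
$$2\log\bigl(1+32(n-1)\bigr)\le2\log n+7,\qquad 2\log\bigl(1+6\cdot10^6\sqrt n\bigr)\le\log n+32 .$$

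For (b), let $J$ be as in (Q1) and let $o\in\mathbb H^n\subset\mathbb R^{n,1}$. Let $U$ be spanned by $o$ and the $(-1)$-eigenspaces of the $\rho(s)$, $s\in J$. Then $U$ is Lorentzian and $W_J$-invariant, $\dim U\le10j+1$, and $W_J$ acts trivially on $U^\perp$. So $W_J$ acts discretely and faithfully on $U\cap\mathbb H^n$, and Proposition 6 applies with $10j$ in place of $n$. Finally, $\Lambda_{10}<12$. ∎

## 4. The groups $W_k$

Let $m=k-4\ge1$. The group $W_k$ has Coxeter generators $\sigma,c,c',y_0,\dots,y_m$. Its finite labels are
$$m(\sigma,y_i)=m(y_i,y_{i+2})=3,$$
$$m(c,y_0)=m(c',y_m)=m(c',\sigma)=2,$$
$$m(c,y_1)=m(c',y_{m-1})=m(c,\sigma)=6.$$
The diagram is a wheel with hub $\sigma$ and rim $c,y_0,y_2,\dots,c',\dots,y_3,y_1$.

A separating set contains $\sigma$ and two non-adjacent rim vertices. Only one spoke has label $2$, so these three generate a hyperbolic triangle group. Thus $W_k$ is unsplit.

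We embed every $W_k$ in one Coxeter group $\widehat W$, with generators $x,\sigma,z,a,b,c$. Its finite labels are $m(x,\sigma)=m(\sigma,z)=3$ and those in this table:

| | $x$ | $\sigma$ | $z$ |
|---|---|---|---|
| $a$ | 2 | 2 | 6 |
| $b$ | 6 | 2 | 2 |
| $c$ | 2 | 6 | 6 |

The embedding is the familiar operation of repeatedly doubling a chamber across two disjoint walls.

Suppose $e_a,e_b,e_c$ are unit vectors for a symmetric bilinear form, and that for some $\theta\ge0$,
$$\langle e_a,e_b\rangle=-\cosh\theta,\qquad\langle e_c,e_b\rangle\le-\cosh\theta,\qquad\langle e_c,e_a\rangle\le1.\tag{3}$$
Put $\beta_0=-e_a$, $\beta_1=e_b$, and
$$\beta_{j+1}=-R_{\beta_j}\beta_{j-1}=2\cosh\theta\,\beta_j-\beta_{j-1}.$$
Then $R_{\beta_j}=(R_{e_b}R_{e_a})^jR_{e_a}$. For $j\ge1$ we have $\beta_j=\lambda_je_b+\lambda_{j-1}e_a$, where $\lambda_j=\sinh(j\theta)/\sinh\theta\ge j$, with $\lambda_j=j$ if $\theta=0$. By (3),
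$$\langle e_c,\beta_j\rangle\le\langle e_a,\beta_j\rangle=-\cosh(j\theta)\qquad(j\ge1).\tag{4}$$
In $\mathbb R^{n,1}$, this says that the mirrors of $e_c$ and $\beta_m$ are at distance at least $m\theta$. By (1), any action of $W_k$ on $\mathbb H^n$ in which $c,c'$ act as $R_{e_c},R_{\beta_m}$ therefore satisfies
$$B_\rho\ge(k-4)\theta.\tag{5}$$

**Lemma 7.** *Let $e_x,e_\sigma,e_z,e_a,e_b,e_c$ be unit vectors on which some linear functional is positive. Assume (3), and assume that all other products are $\langle e_s,e_t\rangle=-\cos(\pi/m(s,t))$, using the labels of $\widehat W$. Put $\eta_0=e_x$, $\eta_1=e_z$ and $\eta_{j+1}=R_{\beta_j}\eta_{j-1}$. Then*
$$e_\sigma,\ e_c,\ \beta_m,\ \eta_0,\dots,\eta_m$$
*satisfy (Q3), with the labels of the generators $\sigma,c,c',y_0,\dots,y_m$ of $W_k$.*

*Proof.* Put $\omega=\cos(\pi/6)=\sqrt3/2$. We claim that
$$\langle\eta_j,\beta_j\rangle=0,\qquad\langle\eta_j,\beta_{j+1}\rangle=-\omega .$$
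This is immediate for $j=0,1$. The reflection $R_{\beta_j}$ takes $\eta_{j-1},\beta_{j-1},\beta_j$ to $\eta_{j+1},-\beta_{j+1},-\beta_j$. Together with the recurrence for $\beta_{j+2}$, this carries the claim from $j-1$ to $j+1$. Consequently,
$$\eta_{j+1}=\eta_{j-1}+2\omega\beta_j,\qquad\langle\eta_i,\beta_j\rangle=-\omega\lambda_{j-i}\quad(j\ge i).$$
All the listed vectors are thus nonzero nonnegative combinations of the original six, so the functional is positive on them. Their products are as follows.

- $\langle\eta_i,\beta_m\rangle$ is $0$ for $i=m$, is $-\omega$ for $i=m-1$, and is at most $-\sqrt3$ for $i\le m-2$.
- $\langle\eta_i,\eta_{i+1}\rangle=\langle\eta_0,\eta_1\rangle=-1$. For $j>i$ we have $\langle\eta_i,\eta_{j+1}\rangle=\langle\eta_i,\eta_{j-1}\rangle-\frac32\lambda_{j-i}$. So $\langle\eta_i,\eta_{i+2}\rangle=-\frac12$, and $\langle\eta_i,\eta_j\rangle\le-1$ for $j\ge i+3$.
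- The products of $e_\sigma$ with $\eta_i,\beta_m,e_c$ are $-\frac12,0,-\omega$.
- The products of $e_c$ with $\eta_0,\eta_1$ are $0,-\omega$. By (4), its products with $\beta_m$ and with $\eta_i$, $i\ge2$, are at most $-1$. ∎

Apply Lemma 7 to the geometric representation of $\widehat W$, where $\theta=0$. That representation is faithful, so we obtain an injective homomorphism
$$W_k\hookrightarrow\widehat W\qquad\text{with}\quad c\mapsto c,\quad c'\mapsto(ba)^ma.\tag{6}$$

**Proof of Theorem 2(a).** The prescribed Gram matrix of $e_x,e_\sigma,e_z$ has determinant $-1$ and signature $(2,1)$. Adjoin an orthogonal unit vector $e$ to get $\mathbb R^{3,1}$, and set
$$\begin{aligned}
e_a&=\tfrac{\sqrt3}8(5e_x+4e_\sigma+3e_z)+\tfrac54e,\\
e_b&=\tfrac{\sqrt3}8(3e_x+4e_\sigma+5e_z)-\tfrac54e,\\
e_c&=\tfrac{\sqrt3}8(9e_x+4e_\sigma+7e_z)+\tfrac74e.
\end{aligned}$$
These are unit vectors with the required products against $e_x,e_\sigma,e_z$. Also
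$$\langle e_a,e_b\rangle=-\tfrac52,\qquad\langle e_c,e_b\rangle=-\tfrac{31}8,\qquad\langle e_c,e_a\rangle=\tfrac78 .$$
The sum of the first three coordinates is positive on all six vectors.

By Lemma 7 and (Q3), $W_k$ acts faithfully by reflections on $\mathbb H^3$. The image is discrete, since the nonempty open set $P$ is disjoint from its other translates. Now apply (5) with $\theta=\operatorname{arccosh}\frac52>\frac32$. For $n>3$, add a trivial orthogonal summand. ∎

## 5. An equivariant tree with short edges

Consider the special subgroup
$$C=\langle x,\sigma,z\rangle=A*_{\langle\sigma\rangle}A',\qquad A=\langle x,\sigma\rangle,\quad A'=\langle\sigma,z\rangle,$$
of $\widehat W$. Both factors are symmetric groups of order $6$. The Bass–Serre tree $\mathcal T$ is trivalent. It has an edge $E_0$, with stabilizer $\langle\sigma\rangle$, joining vertices $u_a,u_b$ with stabilizers $A,A'$.

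We map $\mathcal T$ to hyperbolic space with short, nearly orthogonal edges. The idea of using short orthogonal edges to get small displacement is Kapovich's [B, Proposition 5.2]; compare the infinite-dimensional embeddings of [BIM]. Neither result is used below. We need control along all geodesics at once, in finite dimension, and we get it by counting roots of polynomials.

Fix a prime $p\ge101$ and put $N=p^2-1$.

**Lemma 8.** *There is a representation $\pi:C\to O(N)$ and an equivariant assignment of unit vectors $v_E$ to the oriented edges of $\mathcal T$, with $v_{\bar E}=-v_E$, such that*
$$|v_E\cdot v_{E'}|\le\frac{r-1}{p-1}$$
*whenever the midpoints of $E,E'$ are at distance $r\ge1$.*

*Proof.* In $\mathrm{PGL}_2(\mathbb F_p)$, the matrices
$$U_\pm=\begin{pmatrix}1&\mp3\\ \pm1&1\end{pmatrix}$$
have order $3$, are mutually inverse, and are exchanged by conjugation by $\operatorname{diag}(1,-1)$. For $\tau\in\mathbb F_p^\times$ put $D_\tau=\operatorname{diag}(\tau,1)$. Then
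$$\sigma\mapsto\operatorname{diag}(1,-1),\qquad x\sigma\mapsto U_+,\qquad z\sigma\mapsto D_\tau U_+D_\tau^{-1}$$
defines a homomorphism $C\to\mathrm{PGL}_2(\mathbb F_p)$.

Together these give an action of $C$ on the $N$-element set $\mathbb F_p^\times\times\mathbb P^1(\mathbb F_p)$. Let $\pi$ be the permutation representation, and let $v$ be the normalized indicator function of $\mathbb F_p^\times\times\{\infty\}$. As $\sigma$ fixes $v$, we may orient $E_0$ and define $v_{gE_0}=\pi(g)v$. Reversed edges receive the opposite vectors.

Suppose $gE_0$ is at distance $r\geq1$ from $E_0$. Up to a final factor $\sigma$, the element $g$ is an alternating product of $r$ factors $(x\sigma)^{\pm1}$ and $(z\sigma)^{\pm1}$. Up to diagonal factors at the ends, its image is therefore represented by
$$U_1D_1U_2\cdots D_{r-1}U_r,$$
with $U_i\in\{U_+,U_-\}$ and $D_i\in\{\operatorname{diag}(\tau,1),\operatorname{diag}(1,\tau)\}$.

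This matrix fixes $\infty$ exactly when its lower left entry vanishes. That entry is a polynomial in $\tau$ of degree at most $r-1$. Its coefficient of $\tau^{r-1}$ is a product of entries of the $U_i$, so is nonzero. Hence $g$ fixes $(\tau,\infty)$ for at most $r-1$ values of $\tau$, and $0\le\pi(g)v\cdot v\le(r-1)/(p-1)$. ∎

**Lemma 9.** *There are an action $\rho$ of $C$ on $\mathbb H^N$, an equivariant map $f$ from the vertices of $\mathcal T$ to $\mathbb H^N$, and a number $M\ge\sqrt{p-1}/10\geq 1$, such that*
$$\Psi(u,u'):=M\bigl(\cosh d(f(u),f(u'))-1\bigr)$$
*equals $\frac32$ when $d_{\mathcal T}(u,u')=2$, is at least $2$ when $d_{\mathcal T}(u,u')\ge4$, and tends to infinity with $d_{\mathcal T}(u,u')$.*

*Proof.* Put $\kappa=5/\sqrt{p-1}\le\frac12$, and define $\epsilon>0$ by $\cosh\epsilon=1+\kappa$. Write points of the hyperboloid as $(t,\mathbf q)\in\mathbb R\times\mathbb R^N$, and let $o=(1,0)$. For a unit vector $v\in\mathbb R^N$, let $T_v$ be the pure translation by $\epsilon$ along the geodesic through $o$ in direction $v$. Explicitly, $T_v(t,\mathbf q)=(t',\mathbf q')$, where
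$$t'=t\cosh\epsilon+(v\cdot\mathbf q)\sinh\epsilon,\qquad\mathbf q'=\mathbf q+\tanh(\epsilon/2)(t+t')v.\tag{7}$$

If $E_1,\dots,E_l$ is the geodesic from $u$ to $u'$, put $T(u,u')=T_{v_{E_1}}\cdots T_{v_{E_l}}$. Since $T_{-v}=T_v^{-1}$ and the vectors $v_E$ are equivariant,
$$T(u,u')T(u',u'')=T(u,u''),\qquad\pi(g)T(u,u')\pi(g)^{-1}=T(gu,gu').$$
So $\rho(g)=T(u_a,gu_a)\pi(g)$ is a homomorphism, and $f(u)=T(u_a,u)o$ is equivariant.

Write $T(u,u')=T_{w_l}\cdots T_{w_1}$, and put $(t_j,\mathbf q_j)=T_{w_j}\cdots T_{w_1}o$. Then $t_l=\cosh d(f(u),f(u'))$. From (7) and $\sinh\epsilon\tanh(\epsilon/2)=\kappa$, we get
$$t_{j+1}=(1+\kappa)t_j+\kappa\sum_{i=1}^j(t_{i-1}+t_i)\,w_i\cdot w_{j+1}.\tag{8}$$

We claim that $t_{j+1}\ge(1+\kappa/2)t_j$ for all $j$. Assume this for all smaller indices. By Lemma 8, the sum in (8) has absolute value at most
$$\frac{2t_j}{p-1}\sum_{i\ge0}i(1+\kappa/2)^{-i}=\frac{8(1+\kappa/2)}{\kappa^2(p-1)}\,t_j\le\frac{t_j}2 .$$
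This proves the claim.

Adjacent edges have orthogonal vectors, so $t_2=(1+\kappa)^2=1+\chi$, where $\chi=2\kappa+\kappa^2\le3\kappa$. For $l\ge4$,
$$t_l\ge(1+\chi)(1+\kappa/2)^{l-2}\ge1+\chi+\kappa\ge1+\tfrac43\chi .$$
Take $M=3/(2\chi)\ge1/(2\kappa)=\sqrt{p-1}/10$. ∎

## 6. Actions with large displacement

We extend $\rho$ to $\widehat W$ by letting $a,b,c$ act as reflections in distant hyperplanes. The underlying decomposition into a normal reflection subgroup and a special subgroup is of the kind studied in [BD].

Map $C$ to the symmetric group on $\{1,2,3,4\}$ by $x\mapsto(12)$, $\sigma\mapsto(23)$, $z\mapsto(34)$. Let $\mathbb R^6$ be the permutation representation on two-element subsets, and let $\xi$ be the basis vector of $\{1,2\}$. Let $C$ act trivially on $\mathbb R^3$, with orthonormal basis $\zeta_a,\zeta_b,\zeta_c$.

We again write $\rho$ for the action of $C$ on the orthogonal sum
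$$\mathbb R^{N+9,1}=\mathbb R^{N,1}\oplus\mathbb R^6\oplus\mathbb R^3.$$
Define unit vectors
$$\begin{aligned}
e_a&=\sqrt M\,f(u_a)+\sqrt{M+1}\,\zeta_a,\\
e_b&=\sqrt M\,f(u_b)+\sqrt{M+1}\,\zeta_b,\\
e_c&=\sqrt M\,f(u_a)+\sqrt{3/2}\;\xi+\sqrt{M-1/2}\;\zeta_c .
\end{aligned}$$
Let $\Pi$ be the union of their $C$-orbits.

**Lemma 10.** *For $s\in\{a,b,c\}$, the stabilizer of $e_s$ in $C$ is generated by those $y\in\{x,\sigma,z\}$ with $m(s,y)=2$. Distinct members of $\Pi$ have product $-\frac12$ or at most $-1$. The pairs with product $-\frac12$ are exactly the $C$-translates of the pairs $(e_s,ye_s)$ with $m(s,y)=6$.*

*Proof.* Translates of two different vectors among $e_a,e_b,e_c$ have product at most $-M\le-1$.

Next, $\langle e_a,ge_a\rangle=1-\Psi(u_a,gu_a)$. The distance $d_{\mathcal T}(u_a,gu_a)$ is even. It is $0$ exactly when $g\in A$, and then $ge_a=e_a$. It is $2$ exactly when $g\in AzA$, since $A$ is transitive on the six vertices at distance $2$ from $u_a$. In that case the product is $-\frac12$, and the pair is a translate of $(e_a,ze_a)$. Otherwise the product is at most $-1$. The argument for $e_b$ is symmetric.

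Finally,
$$\langle e_c,ge_c\rangle=1-\Psi(u_a,gu_a)-\tfrac32(1-\xi\cdot g\xi),\qquad\xi\cdot g\xi\in\{0,1\}.$$
There are three cases.

- Let $g\in A$. Either $g\in\langle x\rangle$ and $ge_c=e_c$, or $g\in\langle x\rangle\sigma\langle x\rangle$ and the product is $-\frac12$.
- Let $g=hzh'$ with $h,h'\in A$. The product is $-\frac12$ if $g$ preserves $\{1,2\}$, and $-2$ otherwise. In the first case $zh'\{1,2\}=h^{-1}\{1,2\}$ does not contain $4$, so $h'\{1,2\}$ does not contain $3$. This forces $h',h\in\langle x\rangle$. Conversely, every element of $\langle x\rangle z\langle x\rangle$ preserves $\{1,2\}$.
- For all other $g$, the product is at most $-1$. ∎

**Proposition 11.** *Setting $\rho(s)=R_{e_s}$ for $s=a,b,c$ extends $\rho$ to a discrete faithful action of $\widehat W$ on $\mathbb H^{p^2+8}$.*

*Proof.* If $m(s,y)=2$, then $\rho(y)$ fixes $e_s$ and so commutes with $\rho(s)$. If $m(s,y)=6$, then $(\rho(s)\rho(y))^2=R_{e_s}R_{ye_s}$ has order $3$. So $\rho$ is a homomorphism.

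The point $o=f(u_a)$ satisfies $\langle o,\alpha\rangle\le-\sqrt M\le-1$ for all $\alpha\in\Pi$. With Lemma 10, this shows that (Q3) applies to $\Pi$. Let $G$ be the group generated by the reflections in $\Pi$. The chamber $P$ is $C$-invariant. It contains the ball of radius $\frac12$ about $o$, because $\operatorname{arcsinh}1>\frac12$.

Define $\varphi:G\to\widehat W$ by $\varphi(R_{ge_s})=gsg^{-1}$, for $g\in C$ and $s\in\{a,b,c\}$. This is well defined on generators, since the stabilizer of $e_s$ centralizes $s$. By (Q3) and Lemma 10, the defining relators of $G$ are the squares of the generators and the words $(R_{ge_s}R_{gye_s})^3$ with $m(s,y)=6$. The latter map to $g(sy)^6g^{-1}=1$. So $\varphi$ is a homomorphism, and $\rho\circ\varphi=\mathrm{id}_G$.

The image of $\varphi$ contains $a,b,c$ and is normalized by $C$. Thus every element of $\widehat W$ has the form $\varphi(w)g$, with $w\in G$ and $g\in C$, and acts as $w\rho(g)$.

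Suppose such an element moves $o$ by less than $\frac12$. Then $w\rho(g)o\in P\cap wP$, so $w=1$. By Lemma 9 there are only finitely many possibilities for $g$. Hence the image of $\rho$ is discrete, and its kernel lies in $C$. An element of the kernel fixes $e_b$ and $e_c$, so it lies in $\langle\sigma,z\rangle\cap\langle x\rangle=\{1\}$. ∎

**Proof of Theorem 2(b).** If $n<10^6$, then $\frac14\log n-3<\frac32$, and part (a) suffices.

Let $n\ge10^6$. By Bertrand's postulate there is a prime $p$ with $0.4\sqrt n<p\le0.8\sqrt n$. Then $p\ge101$, $p^2+8\le n$ and $p-1\ge\sqrt n/3$. Extend the action of Proposition 11 to $\mathbb H^n$ by a trivial summand, and restrict it to $W_k$ using (6). The result is discrete and faithful.

We have
$$\langle e_a,e_b\rangle=\langle e_c,e_b\rangle\le-M,\qquad\langle e_c,e_a\rangle=-M .$$
So (3) holds with $\cosh\theta\ge M$. By (6), the generators $c,c'$ act as $R_{e_c},R_{\beta_m}$. Moreover,
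$$\theta\ge\log M\ge\tfrac14\log n-\tfrac12\log3-\log10>\tfrac14\log n-3 .$$
Inequality (5) completes the proof. ∎
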